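\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Complements and log discrepancies on models of bounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-crepant, relatively nef model of bounded index over a klt pair always carries an exceptional divisor whose log discrepancy lies in a fixed ACC set. In every dimension, this gives the $1$-gap conjecture, and the ACC for minimal log discrepancies of exceptionally non-canonical pairs, whenever such a model exists.
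\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex and quasi-projective.

One purpose of the theory of complements is to approach Shokurov's ascending chain condition (ACC) conjecture for minimal log discrepancies (mlds). Together with lower semicontinuity, that conjecture implies the termination of flips \cite{Sho04}. Proofs of lower semicontinuity were recently announced \cite{Lan26,Liu26}.

Complements on Fano type varieties are now known to be bounded for hyperstandard coefficients \cite{Bir19}, for DCC coefficients \cite{HLS19}, and, under a klt hypothesis, for arbitrary coefficients \cite{Sho20,CHHX25}. Bounded klt complements have also been announced \cite{OAI26}.

Much less is known about mlds. The ACC holds for surfaces \cite{Ale93} and for exceptional singularities \cite{HLS19}. Log discrepancies are discrete when the Gorenstein index of the singularity is fixed \cite{Nak16}. Two further special cases have received attention.
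\begin{itemize}
\item The \emph{$1$-gap conjecture} predicts that mlds in a fixed dimension do not approach $1$ from below. It is a theorem for threefolds \cite{Jia21}.
\item Han and Liu \cite{HL22} singled out \emph{exceptionally non-canonical} (enc) pairs. These are the non-canonical pairs with exactly one exceptional divisor of log discrepancy at most $1$. They showed that the ACC for such pairs reduces termination of flips to the terminal case.
\end{itemize}

We prove both special cases in every dimension under an additional hypothesis. It bounds the index on a model over the singularity, not the index of the singularity itself.

\begin{defn}\label{defn:model}
Let $(X,B)$ be a klt pair and $p$ a positive integer. A \emph{$p$-model} of $(X,B)$ is a projective birational morphism $f:Y\to X$ from a normal variety such that, with $B_Y:=f_*^{-1}B$,
\begin{enumerate}
\item $p(K_Y+B_Y)$ is Cartier and nef over $X$, and
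\item $K_Y+B_Y\ne f^*(K_X+B)$.
\end{enumerate}
\end{defn}

For example, let $X$ be klt but not canonical. Its canonical modification $Y$ is a $p$-model whenever $pK_Y$ is Cartier. The same holds for any minimal model over $X$ of a resolution.

\begin{thm}\label{thm:main}
For positive integers $d$ and $p$ there is an ACC set $\cA(d,p)\subset(0,1)$ with the following property.

If $f:Y\to X$ is a $p$-model of a $d$-dimensional klt pair $(X,B)$, then
\[
a(E,X,B)\in\cA(d,p)
\]
for some $f$-exceptional prime divisor $E$.
\end{thm}

The theorem places no bound on the number of exceptional divisors, on their Cartier indices, or on the index of $K_X+B$. The pair $(Y,E)$ need not be lc, so $E$ need not be an lc place of a complement.

\begin{cor}\label{cor:mld}
Fix $d$ and $p$, and consider the $d$-dimensional klt pairs $(X,B)$ that have a $p$-model.
\begin{enumerate}
\item There is $\delta=\delta(d,p)>0$ such that $\mld(X,B)\le1-\delta$ for all of them.
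\item The mlds of those that are enc satisfy the ACC.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:flip}
Let $(X_0,B_0)\dashrightarrow(X_1,B_1)\dashrightarrow\cdots$ be a sequence of klt flips. Suppose that, for a fixed $p$, infinitely many of these pairs have a $p$-model. Then there is an exceptional divisor $E$ such that $a(E,X_i,B_i)<1$ for all $i$, and the center of $E$ is contained in only finitely many flipping loci.
\end{cor}

These results fall short of the conjectures themselves. We have not removed the bound on the index of $K_Y+B_Y$. When $f$ has several exceptional divisors, we also do not show that the one given by Theorem \ref{thm:main} computes the mld. Example \ref{ex:chain} shows that Theorem \ref{thm:main} fails without the index bound, and that ``some'' cannot be replaced by ``every''.

\medskip

\noindent\textbf{Sketch of the proof.}
Write $f^*(K_X+B)=K_Y+B_Y+\Delta$. By effective base point freeness, the multiples $(1+t)\Delta$ arise, up to a general divisor, as crepant pullbacks of pairs on $X$ with controlled coefficients. Hence the largest $t$ for which $(Y,B_Y+(1+t)\Delta)$ is lc is a fixed multiple of an lc threshold on $X$, and lies in an ACC set. We take a divisor $F$ computing this threshold, and let $E$ be a component of $\Delta$ on which $F$ has the largest multiplicity.

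Suppose that the coefficient of $E$ strictly decreases along a sequence. A bounded complement at the limiting threshold has coefficients in a finite set, so it must raise the coefficient of $E$ by a definite amount. But the pair at the limiting threshold is already almost non-klt along $F$, and such an increase makes it non-lc.

The use of decomposable complements to confine log discrepancies to a discrete set comes from \cite{HLS19}. What we add is the choice of the auxiliary boundary and of the divisor $E$.

\medskip

\noindent\textbf{Structure of the paper.}
Section \ref{sec:pre} states the results that we use. Section \ref{sec:thr} constructs the threshold and the divisor $E$. Section \ref{sec:proof} proves the main results, and Section \ref{sec:ex} gives an example.

\section{Preliminaries}\label{sec:pre}

We follow the terminology of \cite{KM98}.

\subsection{Pairs and singularities}

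The log discrepancy of a prime divisor $F$ over a pair $(X,B)$ is denoted by $a(F,X,B)$. Its infimum over all exceptional $F$ is $\mld(X,B)$. For an $\Rr$-Cartier divisor $D$, we write $\mult_FD$ for the coefficient of $F$ in the pullback of $D$.

\begin{thm}[{\cite[Theorem 1.1]{HMX14}}]\label{thm:lct}
Fix $d$ and a DCC set $\Gamma\subset[0,1]$. The thresholds $\lct(X,B;D)$ satisfy the ACC, as $(X,B)$ ranges over lc pairs of dimension $d$ with coefficients in $\Gamma$, and $D$ ranges over nonzero effective $\Qq$-Cartier Weil divisors.
\end{thm}

\begin{thm}[{\cite[Theorem 18.22]{Kol92}}]\label{thm:sum}
Let $(Y,\sum c_jD_j)$ be an lc pair of dimension $d$, where the $D_j$ are $\Qq$-Cartier prime divisors. Then $\sum_{D_j\ni y}c_j\le d$ for every closed point $y\in Y$.
\end{thm}

We need the birational case of Koll\'ar's effective base point free theorem.

\begin{thm}[\cite{Kol93}; see \cite{Fuj09} for the relative form]\label{thm:bpf}
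For each $d$ there is a positive integer $m_d$ with the following property. Let $(Y,C)$ be a klt pair of dimension $d$, and $f:Y\to X$ a projective birational morphism. If $L$ is Cartier and both $L$ and $L-(K_Y+C)$ are nef over $X$, then $m_dL$ is free over $X$.
\end{thm}

\subsection{Complements}

The next statement is the local case of the existence of decomposable complements.

\begin{thm}[{\cite[Theorem 1.10]{HLS19}}]\label{thm:comp}
Fix $d$ and a DCC set $\Gamma\subset[0,1]$. There are a positive integer $n$ and a finite set $\Gamma_0\subset(0,1]$ with the following property.

Let $(X,C)$ be an lc pair of dimension $d$ with coefficients in $\Gamma$, and let $x\in X$. Suppose that $X$ admits a klt boundary. Then near $x$ there is a boundary
\[
C^+=\sum_k\lambda_kC_k^+\ge C,\qquad \lambda_k\in\Gamma_0,\quad \sum_k\lambda_k=1,
\]
such that each $(X,C_k^+)$ is lc and $n(K_X+C_k^+)\sim0$.
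\end{thm}

\begin{lem}\label{lem:finite}
In Theorem \ref{thm:comp}, the pair $(X,C^+)$ is lc. Its log discrepancies in $[0,1]$ lie in a finite set depending only on $d$ and $\Gamma$.
\end{lem}

\begin{proof}
For every prime divisor $G$ over $X$,
\[
a(G,X,C^+)=\sum_k\lambda_k\,a(G,X,C_k^+)\in\sum_{\lambda\in\Gamma_0}\frac{\lambda}{n}\Zz_{\ge0}.
\]
The monoid on the right is generated by finitely many positive numbers, so it has finitely many elements in $[0,1]$.
\end{proof}

\section{The threshold of a model}\label{sec:thr}

Fix $d$ and $p$, and set $m:=4dpm_d$. Let $f:Y\to X$ be a $p$-model of a $d$-dimensional klt pair $(X,B)$. Write
\[
N:=K_Y+B_Y,\qquad f^*(K_X+B)=N+\Delta.
\]
Since $pN$ is Cartier, $pB$ is integral. The divisor $\Delta$ is exceptional and nonzero, and $-\Delta\equiv_XN$ is nef over $X$. The negativity lemma \cite[Lemma 3.39]{KM98} shows that $\Delta\ge0$ and $N\not\equiv_X0$. Thus $(Y,B_Y+\Delta)$ is a klt pair, and
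\[
\Delta=\sum_jb_jE_j,\qquad b_j=1-a(E_j,X,B)\in(0,1).
\]

By \cite[Corollary 1.4.3]{BCHM10}, $Y$ has a small $\Qq$-factorialization. This is again a $p$-model, with the same exceptional divisors. We therefore assume that $Y$ is $\Qq$-factorial. The \emph{threshold} of the model is the positive rational number
\[
t:=\lct(Y,B_Y+\Delta;\Delta).
\]

\begin{lem}\label{lem:bound}
We have $t\le2dp$. In particular, $t/m\le1/2$.
\end{lem}

\begin{proof}
For $0<s<t$, the pair $(Y,B_Y+(1+s)\Delta)$ is klt and
\[
-(K_Y+B_Y+(1+s)\Delta)\equiv_XsN.
\]
The divisor $N$ is nef and not numerically trivial over $X$. The relative cone theorem \cite[Theorem 3.25]{KM98} therefore gives a contracted curve $R$ with $0<sN\cdot R\le2d$. As $pN\cdot R$ is a positive integer, $s\le2dp$.
\end{proof}

\begin{prop}\label{prop:choice}
There are a prime divisor $F$ over $Y$, a component $E$ of $\Delta$, an affine open subset $U\subset X$ meeting the center of $F$, and a nonzero effective $\Qq$-Cartier Weil divisor $D$ on $U$ with the following properties. Here $b:=1-a(E,X,B)$.
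\begin{enumerate}
\item $a(F,Y,B_Y+(1+t)\Delta)=0$ and $0<\mult_F\Delta\le d\mult_FE$.
\item $\lct(U,B;D)=t/m$.
\item Let $0\le s\le t$. Let $C^+\ge B+\frac smD$ be an lc boundary on an open subset of $U$ meeting the center of $F$. Then
\begin{equation}\label{eq:key}
0\le\bigl(1-a(E,X,C^+)\bigr)-(1+s)b\le d(t-s).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We choose $F$ and $E$.

Let $F$ compute the threshold $t$. Then $\mult_F\Delta>0$. Let $J$ be the set of indices $j$ such that $E_j$ contains the center of $F$ on $Y$. Among the $E_j$ with $j\in J$, choose $E$ so that $\mult_FE$ is maximal.

Theorem \ref{thm:sum}, applied to $(Y,B_Y+\Delta)$ at a closed point of that center, gives $\sum_{j\in J}b_j\le d$. Hence
\[
\mult_F\Delta=\sum_{j\in J}b_j\mult_FE_j\le d\mult_FE,
\]
which proves (1).

\medskip

\noindent\textbf{Step 2}. We construct $D$.

Replace $X$ by an affine open subset $U$ meeting the center of $F$. This does not change $t$. Apply Theorem \ref{thm:bpf} to $(Y,B_Y+\Delta)$ and $L=pN$. Since $X$ is affine, $|mN|$ is base point free.

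Let $H\in|mN|$ be general and put $D:=f_*H$. The divisor $H$ is nonzero and has no exceptional component, so $D\ne0$. Moreover $D\sim m(K_X+B)$, so $D$ is $\Qq$-Cartier. The divisor $f^*D-H-m\Delta$ is exceptional and numerically trivial over $X$, so it vanishes by the negativity lemma. Thus, for every $s\ge0$,
\begin{equation}\label{eq:crepant}
f^*\Bigl(K_X+B+\frac smD\Bigr)=K_Y+B_Y+(1+s)\Delta+\frac smH.
\end{equation}

For $s\le t$ we have $s/m\le1/2$ by Lemma \ref{lem:bound}. The pair on the right is then lc, by Bertini's theorem on a log resolution of $(Y,B_Y+\Delta)$. For $s>t$ it is not lc. This proves (2).

\medskip

\noindent\textbf{Step 3}. We prove (3).

Shrink $X$ to the open set on which $C^+$ is given. The divisor $E$ meets its preimage, because $E$ contains the center of $F$. Write
\[
f^*(K_X+C^+)=K_Y+B_Y+(1+s)\Delta+G.
\]
By \eqref{eq:crepant},
\[
G=\frac smH+f^*\Bigl(C^+-B-\frac smD\Bigr)\ge0.
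\]
The coefficient of $E$ in $G$ is
\[
g:=\bigl(1-a(E,X,C^+)\bigr)-(1+s)b,
\]
so $g\ge0$. Since $Y$ is $\Qq$-factorial, $\mult_FG\ge g\mult_FE$. Using (1) and the log canonicity of $(X,C^+)$, we obtain
\begin{align*}
0\le a(F,X,C^+)&=(t-s)\mult_F\Delta-\mult_FG\\
&\le\bigl(d(t-s)-g\bigr)\mult_FE.
\end{align*}
As $\mult_FE>0$, it follows that $g\le d(t-s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cA(d,p)\subset(0,1)$ be the set of all numbers $a(E,X,B)$ arising in Proposition \ref{prop:choice}. We show that it satisfies the ACC.

Suppose not. Then there is a sequence of data
\[
(X_i,B_i,Y_i,t_i,F_i,E_i,D_i)
\]
as in that proposition, such that $b_i:=1-a(E_i,X_i,B_i)$ is strictly decreasing. We replace each $X_i$ by the affine open set on which $D_i$ is defined.

The coefficients of $B_i$ lie in $\frac1p\Zz\cap[0,1]$. By Proposition \ref{prop:choice}(2) and Theorem \ref{thm:lct}, the numbers $t_i$ lie in an ACC set. After passing to a subsequence, they are non-increasing. Let $s\ge0$ be their limit.

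Since $s\le t_i$, the pairs $(X_i,B_i+\frac smD_i)$ are lc. Their coefficients lie in the finite set
\[
\Gamma:=\Bigl(\frac1p\Zz_{\ge0}+\frac sm\Zz_{\ge0}\Bigr)\cap[0,1].
\]
Apply Theorem \ref{thm:comp} at a closed point of the center of $F_i$. We get lc boundaries $C_i^+\ge B_i+\frac smD_i$ near these points. Put
\[
\theta_i:=1-a(E_i,X_i,C_i^+).
\]
We have $\theta_i\le1$ by log canonicity, and $\theta_i\ge0$ by \eqref{eq:key}. By Lemma \ref{lem:finite}, the $\theta_i$ take only finitely many values. We may therefore assume that $\theta_i=\theta$ is constant. Now \eqref{eq:key} reads
\[
0\le\theta-(1+s)b_i\le d(t_i-s).
\]
The middle term is non-negative and strictly increasing in $i$, while the right-hand side tends to $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mld}]
We may assume that $\cA(d,p)$ is nonempty. Being an ACC subset of $(0,1)$, it has a largest element $1-\delta<1$. For the divisor $E$ of Theorem \ref{thm:main},
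\[
\mld(X,B)\le a(E,X,B)\le1-\delta.
\]
If $(X,B)$ is enc, then $E$ is its only exceptional divisor of log discrepancy at most $1$. Hence $\mld(X,B)=a(E,X,B)\in\cA(d,p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flip}]
Flips are small and do not decrease log discrepancies. They strictly increase the log discrepancy of any divisor whose center lies in the flipping locus \cite[Lemma 3.38]{KM98}.

The klt pair $(X_0,B_0)$ has only finitely many exceptional divisors of log discrepancy less than $1$ \cite[Proposition 2.36]{KM98}. By Theorem \ref{thm:main}, one of them, say $E$, satisfies $a(E,X_i,B_i)\in\cA(d,p)$ for infinitely many $i$, where $d=\dim X_0$. The non-decreasing sequence $a(E,X_i,B_i)$ is therefore eventually constant and less than $1$. From then on, the center of $E$ lies in no flipping locus.
\end{proof}

\section{An example}\label{sec:ex}

\begin{ex}\label{ex:chain}
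For $r\ge2$, let $X_r$ be the cyclic quotient surface singularity whose minimal resolution is a chain $E_1,\dots,E_r$ with self-intersections $-3,-2,\dots,-2$. The adjunction formula gives
\[
a(E_j,X_r)=\frac{r+j}{2r+1}.
\]
\begin{enumerate}
\item The model extracting only $E_1$ has a single singular point, of type $A_{r-1}$, and is a $1$-model. The numbers $a(E_1,X_r)=\frac{r+1}{2r+1}$ strictly decrease, so $\cA(2,1)$ cannot be chosen finite. Here the Cartier indices of both $E_1$ and $K_{X_r}$ are unbounded.
\item The minimal resolution is also a $1$-model, and $a(E_r,X_r)=\frac{2r}{2r+1}$ strictly increases. So Theorem \ref{thm:main} does not hold for every exceptional divisor.
\item The model extracting only $E_r$ has relatively ample canonical divisor, of Cartier index $2r-1$. So Theorem \ref{thm:main} fails without a bound on the index, even when the exceptional divisor is irreducible.
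\end{enumerate}
\end{ex}

\begin{thebibliography}{BCHM10}

\bibitem[Ale93]{Ale93} V. Alexeev, \emph{Two two-dimensional terminations}, Duke Math. J. \textbf{69} (1993), 527--545.

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CHHX25]{CHHX25} G. Chen, J. Han, Y. He, and L. Xie, \emph{Boundedness of complements for generalized pairs}, arXiv preprint, 2025.

\bibitem[Fuj09]{Fuj09} O. Fujino, \emph{Effective base point free theorem for log canonical pairs---Koll\'ar type theorem}, Tohoku Math. J. \textbf{61} (2009), 475--481.

\bibitem[HMX14]{HMX14} C. D. Hacon, J. M\textsuperscript{c}Kernan, and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

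\bibitem[HL22]{HL22} J. Han and J. Liu, \emph{On termination of flips and exceptionally non-canonical singularities}, arXiv:2209.13122.

\bibitem[HLS19]{HLS19} J. Han, J. Liu, and V. V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem[Jia21]{Jia21} C. Jiang, \emph{A gap theorem for minimal log discrepancies of noncanonical singularities in dimension three}, J. Algebraic Geom. \textbf{30} (2021), 759--800.

\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol93]{Kol93} J. Koll\'ar, \emph{Effective base point freeness}, Math. Ann. \textbf{296} (1993), 595--605.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lan26]{Lan26} A. Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

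\bibitem[Liu26]{Liu26} J. Liu, \emph{Lower semicontinuity of minimal log discrepancies}, preprint, 2026.

\bibitem[Nak16]{Nak16} Y. Nakamura, \emph{On minimal log discrepancies on varieties with fixed Gorenstein index}, Michigan Math. J. \textbf{65} (2016), 165--187.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Bounded klt complements for Fano contractions}, preprint, 2026, github.com/openai/math.

\bibitem[Sho04]{Sho04} V. V. Shokurov, \emph{Letters of a bi-rationalist V: Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\bibitem[Sho20]{Sho20} V. V. Shokurov, \emph{Existence and boundedness of $n$-complements}, arXiv:2012.06495.

\end{thebibliography}
\end{document}
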